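# Heterotic Surface Defects for Arbitrary Gauge Groups from 2d/4d Indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Residues of 4d $\mathcal N=1$ superconformal indices have been matched with elliptic genera of $\mathcal N=(0,2)$ vortex theories for unitary gauge groups with (bi)fundamental and adjoint matter. We establish this match for every connected semisimple gauge group $G\subset SU(n)$ with $n$ flavors and arbitrary further matter, at every vortex number. We construct the world sheet theory as a gauged linear sigma model with finitely many fields, by applying Schur functors to the Hanany–Tong data. For $SU(n)$, $USp(n)$, $SO(n)$ and $G_2$ with tensor matter of any rank, its gauge group is a single $U(K)$, and it can be made anomaly free whenever the 4d theory is. As an application, Intriligator–Pouliot duality descends to an equality of elliptic genera between world sheet theories of different ranks.

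## 1 Introduction and Summary

Supersymmetric partition functions give exact access to BPS defects, and the poles of the 4d superconformal index are a basic example [2]. A pole signals that some operator can acquire an expectation value. When this value depends holomorphically on a transverse coordinate, its zeros are vortex strings, which become surface defects in the infrared. The residue should then be the elliptic genus of the string, multiplied by the index of whatever remains in the bulk.

For $\mathcal N=2$ SQCD this was verified by Gadde and Gukov [3], using the Hanany–Tong gauged linear sigma model (GLSM) [4]. Chen and Chen [1] extended the match to $U(N_c)$ theories deformed by an adjoint superpotential, whose strings are the heterotic vortices of [5]. Gaiotto and Kim [6] wrote residues of $\mathcal N=1$ SQCD as fixed point sums, and Ito and Yoshida [7] found the $\mathcal N=(0,2)$ quivers for class $\mathcal S_k$. Similar sums appear in the factorization of the index, where the role of anomaly cancellation was noticed [1, 8]. Quiver models for the vortices of further unitary theories are given in [9, 10].

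All of these world sheet gauge theories concern unitary groups with (bi)fundamental and adjoint matter. For other groups, Eto et al. [11] described the vortices by moduli matrices, and sigma models for low-lying $SO$ and $USp$ vortices were obtained in [12]. For exceptional groups, or for tensors of higher rank, we know of no earlier world sheet gauge theory.

Here we obtain the following results.

1. For any connected semisimple $G\subset SU(n)$ with $n$ flavors and any further matter, the residue of the index at a color-flavor locked vacuum equals a free bulk index times the elliptic genus of the vortices. This is equation (4.3).
2. The vortex moduli space is smooth. It arises, with all its bosonic and fermionic zero modes, from an $\mathcal N=(0,2)$ GLSM with unitary gauge group and polynomial interactions. For tensors of rank above two, or for constrained tensors, the GLSM can also contain vector-like pairs. These admit a mass term and cancel in the genus.
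3. If the adjoint and matter representations are virtual tensor representations, the GLSM has gauge group $U(K)$, and its anomalies are computed by 4d anomalies. For $SU(n)$, $USp(n)$, $SO(n)$, $G_2$ and groups embedded by their adjoint representation, they can be cancelled whenever the 4d theory is consistent.

These results have some limits. We take the vortex moduli space to be the space of moduli matrices of [11], and make no claim about its metric. A 4d superpotential enters only through the constraints it places on fugacities. In cases such as $E_6\subset SU(27)$ we use several gauge nodes. Results 1 and 2 still hold there, but we do not prove that the anomalies of the linear model can always be cancelled.

We finish this section by reviewing the vortices. In section 2 we compute the residue of the index, and in section 3 we construct the world sheet theory. In section 4 we match the two, and discuss anomalies and duality. The appendices contain special function identities and two technical arguments.

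### 1.1 Vortices in Four Dimensional $\mathcal N=1$ Gauge Theory

From now on $G\subset SL(W)$, with $W=\mathbb C^n$, denotes the complexified gauge group. It has rank $r$, Lie algebra $\mathfrak g$, Weyl group $\mathcal W$, and a diagonal maximal torus $\mathbb T$ with entries $z_i=z^{\rho_i}$.

The matter consists of $n$ flavors $Q$ in $W^*$ and further fields in irreducible representations $V_\alpha$. We put $V=\bigoplus V_\alpha$. Each $V_\alpha$ is extended to $\hat G=\mathbb C^*\cdot G$ by choosing a compatible charge $d_\alpha$, where $W$ has charge one. This $U(1)$ need not be gauged. Its charges only decide which modes of the free bulk fields are counted as world sheet modes.

The vacuum $Q=1$ breaks $G$ completely. Fix an integer $K\ge1$ such that $e^{2\pi ik}\in G$, where $k=K/n$. The vortex moduli space is [11]

$$
\mathcal M_K=\big\{h\in{\rm Mat}_n(\mathbb C[y])\ :\ y^{-k}h(y)\to1\text{ in }GL(W)/G\text{ as }y\to\infty\big\}\big/G(\mathbb C[y]),\tag{1.1}
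$$

where $Q=h(y)$ and the gauge group acts on the right.

Near infinity we can write $h=\hat h\gamma$ with $\hat h(\infty)=1$ and $\gamma\in\hat G$. Using $\gamma$ as a transition function, each representation $R$ of $\hat G$ gives a bundle $R_h$ on $\mathbb P^1$. The zero modes of $V$ that decay at infinity form

$$
\text{chiral multiplets in }H^0(V_h(-1)),\qquad\text{Fermi multiplets in }H^1(V_h(-1)).\tag{1.2}
$$

We record a collection of fugacities as a character $\chi=\sum n_u u$, and write $\chi^*=\sum n_uu^{-1}$. We also put $\theta[\chi]=\prod\theta(u;q)^{n_u}$ and $\Gamma[\chi]=\prod\Gamma(u;p,q)^{n_u}$, with singular gamma functions stripped of their poles as in appendix A. A 2d chiral multiplet contributes $1/\theta$ to the elliptic genus and a Fermi multiplet contributes $\theta$. The equivariant genus of the vortex is therefore the fixed point sum

$$
\mathcal E_K=\sum_{\text{fixed }h}\frac1{\theta[\chi_h]},\qquad\chi_h={\rm ch}\big(T_h\mathcal M_K+H^0(V_h(-1))-H^1(V_h(-1))\big).\tag{1.3}
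$$

We show below that $\mathcal M_K$ is smooth and that the fixed points are isolated.

## 2 4d $\mathcal N=1$ Superconformal Index

### 2.1 The Index and Its Vortex Singularities

Let $a_i$ be the fugacities of $Q$ and $t_\alpha$ those of $V_\alpha$, with R-charges absorbed. Put $V(z)=\sum_\alpha t_\alpha{\rm tr}_{V_\alpha}z$. The index is

$$
\mathcal I(a,t)=\frac1{|\mathcal W|}\oint dz\ \Gamma[\mathcal X(z)],\qquad\mathcal X(z)=\sum_{i,j=1}^n\frac{a_i}{z_j}-{\rm tr}_{\mathfrak g}z+V(z).\tag{2.1}
$$

Here $dz$ is the Haar measure on the compact torus, and the integral is continued meromorphically from $|a_i|,|t_\alpha|<1$.

The vortices (1.1) correspond to the locus

$$
a=p^{-k}w,\qquad w\in\mathbb T.\tag{2.2}
$$

Defects in the orthogonal plane follow from $p\leftrightarrow q$. Let ${\rm Aut}\supset\mathcal W$ be the finite group of automorphisms of $\mathbb T$ which permute the weights $\rho_i$, counted with multiplicity. We assume the following genericity conditions.

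- **(G1)** The nomes $p,q$ are multiplicatively independent, and no nontrivial character of $\mathbb T$ maps $w$ into $p^{\mathbb Z/n}q^{\mathbb Z}$.
- **(G2)** A monomial in $a_i,t_\alpha,p,q$ with non-negative exponents differs from $1$ if it contains some $t_\alpha$.
- **(G3)** No term of $V(p^{-k}\sigma w)$ lies in $p^{\mathbb Z}q^{\mathbb Z}$, for any $\sigma\in{\rm Aut}$.

They also hold generically on a locus imposed by anomaly cancellation or by a superpotential, provided that on it $t_\alpha\propto q^{R_\alpha/2}$ at fixed $a$ and $p$, with $0<R_\alpha<2$.

For $SU(n)$ the locus (2.2) is a baryonic pole. In general it has higher codimension, so we must say what the residue is. Let

$$
\nu=\#\{(i,j):\rho_i=\rho_j\}-r,\qquad v(\xi)=\int_{\mathcal C}dc\ e^{-\sum\xi_ic_{ij}}.\tag{2.3}
$$

The $\nu$-dimensional cone $\mathcal C$ consists of the $c_{ij}\ge0$, indexed by pairs with $\rho_i=\rho_j$, such that $\sum c_{ij}\rho_j=0$. Its measure is normalized by the lattice of integer points.

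Now replace $a_i$ by $a_ie^{-\epsilon\xi_i}$ with $\xi_i>0$. The $t_\alpha$ may be held fixed, or varied holomorphically with $a$. We will find that

$$
\text{coefficient of }\epsilon^{-\nu}\text{ in }\mathcal I\ =\ v(\xi)\,{\rm Res}_K\mathcal I+\sum_{i=1}^nf_i(\xi),\tag{2.4}
$$

where $f_i$ is polynomial in $\xi_i$ and ${\rm Res}_K\mathcal I$ is independent of $\xi$. The term $f_i$ accounts for branches on which the $i$-th flavor vanishes.

Equation (2.4) determines ${\rm Res}_K\mathcal I$ uniquely. A high power of $\prod_i\partial_{\xi_i}$ kills every $f_i$. It does not kill $v$, because $\sum\rho_i=0$ gives a point of $\mathcal C$ with all coordinates positive.

For $SU(n)$ we have $v=1/\sum\xi_i$, and this is the usual residue. For $USp(2N)$ we have $v=\prod_{i\le N}(\xi_i+\xi_{i'})^{-1}$ with $i'=n+1-i$, and it is the residue at $N$ mesonic poles.

### 2.2 Evaluating the Residue

The poles of the integrand come from denominators $\omega=1-uz^\mu$, where $u$ is a matter fugacity times non-negative powers of $p$ and $q$. In appendix B we use partial fractions, as in the theory of vector partition functions [13], to write a finite sum

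$$
\mathcal I=\sum_S\oint dz\,\frac{g_S(z)}{\prod_{\omega\in S}\omega}.\tag{2.5}
$$

Each $S$ is a set of denominators with a common zero $z_*\in\mathbb T$ at $\epsilon=0$, and $g_S$ is regular. The term $S$ can be singular only where a monomial in its own $u$'s, with non-negative exponents, equals $1$.

Suppose first that $S$ does not involve $a_i$. By (G2), its singular factors at $\epsilon=0$ contain neither $t$ nor $a_i$. Its Laurent coefficients are then polynomial in $\xi_i$, so it contributes only to $f_i$.

Suppose instead that $S$ involves every $a_i$. By (G1), the $a_i$ belonging to different weights are distinct modulo $p^{\mathbb Z}q^{\mathbb Z}$. The conditions $z_{*j}\in a_ip^{\mathbb N}q^{\mathbb N}$ therefore define a bijection of the set of distinct weights.

In particular every weight $-\rho_j$ occurs in $S$. These weights generate the character lattice of $\mathbb T$ as a monoid, since $W$ is faithful and $\sum\rho_j=0$. Hence $z_*$ is unique, and by (G2) no denominator containing a $t_\alpha$ vanishes there. Since $\prod z_{*j}=1$, there are only finitely many such points.

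The Cauchy–Schwarz inequality for the weight multiplicities gives $|S|\le\nu+r$. Equality requires that the bijection preserve multiplicities and that $S$ contain every denominator vanishing at $z_*$.

In the case of equality, $z_*$ is a permutation of $(a_ip^{m_i}q^{l_i})_i$ with $m_i,l_i\ge0$. Taking the product gives $l=0$ and $\sum m_i=K$. By (G1), a character of the diagonal torus which is trivial on the permuted copy of $\mathbb T$ is trivial on $\mathbb T$. The permutation thus preserves $\mathbb T$. The points with $|S|=\nu+r$ are consequently

$$
z_*=\sigma(ap^m),\qquad\sigma\in{\rm Aut},\qquad m\in\Pi_K=\{m\in\mathbb Z_{\ge0}^n:\ m-(k,\dots,k)\in{\rm Lie}\,\mathbb T\},\tag{2.6}
$$

and they are all distinct.

For $\epsilon>0$, the term $S$ is given by the integral over $|z|=|z_*|$. Writing $g_S=\sum_\lambda g_\lambda(z/z_*)^{-\lambda}$ and expanding the denominators, it equals

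$$
\sum_\lambda g_\lambda\sum_{c\in\mathbb Z_{\ge0}^S,\ \sum c_\omega\mu_\omega=\lambda}e^{-\epsilon\sum c_\omega\xi_\omega},\tag{2.7}
$$

where $\xi_\omega=\xi_i$ if $\omega$ contains $a_i$.

The inner sum is $O(\epsilon^{r-|S|})$ uniformly in $\lambda$, because a suitable set of $|S|-r$ coordinates determines $c$. Only $|S|=\nu+r$ can therefore contribute to (2.4). In that case $\epsilon^\nu$ times the inner sum is a Riemann sum tending to $v(\xi)$. By dominated convergence, $\epsilon^\nu$ times (2.7) tends to $v(\xi)g_S(z_*)$.

Finally, multiply the integrands in (2.5) by $\prod_{\omega\in S}\omega$ and evaluate at $z_*$. All other terms vanish, so $g_S(z_*)$ is the integrand of (2.1) with its singular denominators removed. This proves (2.4), with

$$
{\rm Res}_K\mathcal I=\sum_{\sigma\in\mathcal W\backslash{\rm Aut}}\mathcal R(\sigma w),\qquad\mathcal R(w)=\sum_{m\in\Pi_K}\Gamma[\mathcal X(ap^m)].\tag{2.8}
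$$

The outer sum runs over vacua related by permuting the flavors. It has one term for $SU(n)$, $USp(n)$, $SO(2N+1)$ and $G_2$, and two for $SO(2N)$.

## 3 2d $\mathcal N=(0,2)$ Vortex World Sheet Theories

We regard a $G$ vortex as a $U(n)$ vortex together with a tensor that reduces the structure group to $G$. The equations for this tensor are redundant, so we present them together with their relations, in the spirit of [14]. The $E$- and $J$-terms of $\mathcal N=(0,2)$ supersymmetry [15] accommodate both.

### 3.1 Tensor Data

We need polynomial representations $U^0_{\rm v},U^1_{\rm v}$ of $GL(W)$, an equivariant polynomial map $F_{\rm v}:U^0_{\rm v}\to U^1_{\rm v}$, and a tensor $\Omega\in U^0_{\rm v}$, with three properties.

- **(T1)** The stabilizer of $\Omega$ has identity component $G$. Moreover $F_{\rm v}(\Omega)=0$, and the following sequence is exact:
$$
0\to\mathfrak g\to\mathfrak{gl}(W)\xrightarrow{\ \cdot\Omega\ }U^0_{\rm v}\xrightarrow{\ F'_{\rm v}(\Omega)\ }U^1_{\rm v}\to0.\tag{3.1}
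$$
- **(T2)** There is a polynomial $f$ on $U^0_{\rm v}$, transforming by a power $\det^e$, such that the orbit of $\Omega$ is a closed subset of $\{f\ne0\}$.
- **(T3)** For each summand of degree $d$, the *twist* $\ell=dk$ is an integer.

Each $V_\alpha$ is presented as the kernel of a surjection $F_\alpha(\Omega):U^0_\alpha\to U^1_\alpha$ of polynomial representations, where $F_\alpha$ is an equivariant polynomial function on $U^0_{\rm v}$. A summand of degree $d$ now has twist $\ell=(d-d_\alpha)k$, which must be a non-negative integer. We collect everything into one map $F:U^0\to U^1$, linear in the matter components.

Call a representation of $G$ *tensorial* if it is a difference of restrictions of $GL(W)$ representations. Appendix C shows that the data exist whenever $\mathfrak g$ and the $V_\alpha$ are tensorial.

Every representation of $SU(n)$, $USp(n)$, $SO(2N+1)$ and $G_2$ is tensorial, because their representation rings are generated by exterior powers of $W$. So is every reflection invariant representation of $SO(2N)$. Taking $W=\mathfrak g$ gives examples for every simple Lie algebra. We remove the assumption altogether in section 3.4.

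For the classical groups and $G_2$ one can take $U^1_{\rm v}=0$, as in Table 1.

| $G$ | $U^0_{\rm v}$ | $\Omega$ | $f$ |
|---|---|---|---|
| $SU(n)$ | $\wedge^nW$ | volume form | the coordinate |
| $USp(n)$ | $\wedge^2W$ | symplectic form | Pfaffian |
| $SO(n)$ | $S^2W$ | metric | determinant |
| $G_2$ | $\wedge^3\mathbb C^7$ | generic three-form | invariant of degree 7 |

*Table 1: Tensor data with an open orbit.*

### 3.2 Field Contents and Interactions

The world sheet gauge group is $U(K)$, acting on $X=\mathbb C^K$. We begin with the Hanany–Tong chiral multiplets $\phi\in{\rm Hom}(W,X)$ and $Z\in{\rm End}\,X$. They define a complex $\mathbb V$ in degrees $0$ and $1$:

$$
\partial(y):W\oplus X\to X,\qquad\partial(y)(v,x)=\phi v+(Z-y)x.\tag{3.2}
$$

A polynomial representation $U$ is a sum of images of Young symmetrizers on tensor powers of $W$. We can therefore apply it to the complex $\mathbb V$, with the usual signs, and this commutes with taking cohomology. By Schur–Weyl duality $F$ extends to a natural map between these functors. We fix such an extension.

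For a summand $U$ of twist $\ell$, define

$$
C^j(U)=U(\mathbb V)^j\otimes\mathbb C[y]_{\deg<\ell+j},\qquad D^j=C^j(U^0)\oplus C^{j-1}(U^1).\tag{3.3}
$$

The $D^j$ are finite dimensional representations of $U(K)$, and they vanish for large $j$. Table 2 lists the fields of the model.

| Field | Type | Valued in | $E$ | $J$ |
|---|---|---|---|---|
| $\phi,\ Z$ | chiral | ${\rm Hom}(W,X),\ {\rm End}\,X$ | | |
| $\Phi$ | chiral | $D^0$ | | |
| $\Sigma_j,\ j\ge1$ | chiral | $(D^{2j})^*$ | | |
| $\Psi_1$ | Fermi | $(D^1)^*$ | $\Sigma_1\circ\delta$ | $\mathcal J$ |
| $\Psi_j,\ j\ge2$ | Fermi | $(D^{2j-1})^*$ | $\Sigma_j\circ\delta$ | $0$ |

*Table 2: Field contents of the vortex world sheet theory.*

The interactions are built from the polynomial $M(y)=y^k\cdot\Omega+\Phi(y)$:

$$
\mathcal J=\big(\partial M,\ F(M)\big)\in D^1,\qquad\delta(c,c')=\big(\partial c,\ F'(M)c-\partial c'\big).\tag{3.4}
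$$

These respect the degree bounds in (3.3). Indeed $F$ commutes with the scaling $y^k$, we have $F(\Omega)=0$, and the coefficient of $y$ in $\partial$ annihilates $\Omega$.

Since $\partial$ is a derivation commuting with natural maps, $\partial F(M)=F'(M)\partial M$. Together with $\partial^2=0$, this gives $\delta\mathcal J=0$ identically. Hence $\sum E\cdot J=\Sigma_1(\delta\mathcal J)=0$, as supersymmetry requires. The same rule shows that $\delta^2=0$ wherever $\mathcal J=0$.

### 3.3 Vacua and Massless Spectrum

We now show that, for positive FI parameter, the vacua with $\Sigma=0$ and vanishing matter components form $\mathcal M_K$, which is smooth of dimension $nK$. The massless multiplets along it are

$$
\text{chiral: }T\mathcal M_K\oplus H^0(V_h(-1))\oplus\mathcal B,\qquad\text{Fermi: }H^1(V_h(-1))\oplus\mathcal B,\tag{3.5}
$$

where $\mathcal B=\bigoplus_{j\ge1}(\ker\delta|_{D^{2j+1}})^*$ is a vector bundle. As usual we do not distinguish a Fermi multiplet from its conjugate. All other vacua are obtained by turning on the chiral multiplets in $H^0$ and $\mathcal B$.

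**The D-term.** By [16], solutions of the D-term equation modulo $U(K)$ are the closed $GL(K)$ orbits in the semistable locus. A point is unstable if it has a limit as $\tau\to0$ under a one-parameter subgroup whose determinant is a negative power of $\tau$.

Let $X'\subset X$ be the span of the images of all $Z^j\phi$. For generic $y$ we have $\ker\partial(y)\subset W\oplus X'$. The equation $\partial M=0$ therefore forces $M\in U^0(W\oplus X')[y]$.

Suppose $X'\ne X$, and act by $1$ on $X'$ and by $\tau^{-1}$ on a complement. Then $\phi$ and $\Phi$ are fixed, while $Z$ and the $\Sigma_j$ have limits. The point is thus unstable.

If $X'=X$, a nonzero maximal minor of $(\phi,Z\phi,\dots)$ shows semistability, and $GL(K)$ acts freely. The D-term is therefore equivalent to imposing $X'=X$ and dividing by $GL(K)$.

**The J-term.** When $X'=X$, the map $\partial:(W\oplus X)\otimes\mathcal O\to X\otimes\mathcal O(1)$ is surjective on $\mathbb P^1$. Call this complex $\mathbb L$ and its kernel $\mathcal L$.

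Projection embeds $\mathcal L$ in $W\otimes\mathcal O$ with cokernel $X$, on which $y$ acts as $Z$. Thus $(Z,\phi)$ modulo $GL(K)$ is the same as a submodule $hW[y]\subset W[y]$ with $\deg\det h=K$. At this stage $h$ is defined up to $GL_n(\mathbb C[y])$.

Consider the $U^0_{\rm v}$ component of $M$. The equation $\partial M=0$ says that it is a section of $\bigoplus U(\mathcal L)(\ell)$ with value $\Omega$ at infinity. Equivalently, its projection to $U^0_{\rm v}(W)[y]$ has the form $h\cdot\beta$, with $\beta$ polynomial and $y^{-k}h\cdot\beta\to\Omega$. The second equation in (3.4) says that $F_{\rm v}(\beta)=0$.

The polynomial $f(\beta)=f(h\cdot\beta)/(\det h)^e$ has a nonzero limit at infinity, so it is a nonzero constant. The orbit of $\Omega$ is open in $\{F_{\rm v}=0,\ f\ne0\}$ by (T1), and closed there by (T2). It contains $\beta(y)$ for large $y$, and hence for all $y$.

Principal bundles with reductive structure group on the complex affine line are trivial [17]. Therefore $\beta=g\cdot\Omega$ for some $g\in GL_n(\mathbb C[y])$. Absorbing $g$ into $h$ gives $y^{-k}h\cdot\Omega\to\Omega$.

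If the stabilizer of $\Omega$ is disconnected, we multiply $h$ by a constant element of it so that the limit in $GL(W)/G$ is $1$. Then $h$ satisfies (1.1) and is unique up to $G(\mathbb C[y])$. Conversely, every $h$ in (1.1) gives the solution $(hW[y],\,h\cdot\Omega)$. We have recovered $\mathcal M_K$, with $\mathcal L=W_h$.

**The cohomology of $\delta$.** The complex $U(\mathbb L)(\ell-1)$ resolves $U(\mathcal L)(\ell-1)$. Its terms are sums of $\mathcal O(\ell+j-1)$, which have no $H^1$, and their sections are the spaces $C^j(U)$.

At a solution, $F'(M)$ induces a surjection from $\bigoplus U^0(\mathcal L)(\ell)$ to $\bigoplus U^1(\mathcal L)(\ell)$. So $(D,\delta)$ computes the cohomology of the kernel twisted by $\mathcal O(-1)$, and is exact in degrees $j\ge2$. Along $\mathcal M_K$, (3.1) gives

$$
H^j(D,\delta)=H^j\big(\mathbb P^1,(\mathcal N\oplus V_h)(-1)\big),\qquad\mathcal N={\rm End}\,\mathcal L/\mathfrak g_h.\tag{3.6}
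$$

The matter components of $\mathcal J$ are linear in the matter fields. They therefore leave exactly the zero modes (1.2) in degrees $0$ and $1$.

**Smoothness.** We now drop the matter components. A variation of $(\phi,Z)$ is an element $A\in{\rm Hom}(W\oplus X,X)$. The linearization of $\mathcal J$ is

$$
(A,\dot\Phi)\mapsto(A\cdot M,0)+\delta\dot\Phi.\tag{3.7}
$$

We claim that its image is all of $\ker\delta|_{D^1}$.

At a solution, $A\mapsto(A\cdot M,0)$ extends to a chain map on ${\rm End}\,\mathbb L$, which induces the surjection ${\rm End}\,\mathcal L\to\mathcal N$. The terms of ${\rm End}\,\mathbb L(-1)$ in degrees $-1,0,1$ are sums of $\mathcal O(-2),\mathcal O(-1),\mathcal O$. Hence ${\rm Hom}(W\oplus X,X)$ surjects onto $H^1({\rm End}\,\mathcal L(-1))$. This in turn surjects onto $H^1(\mathcal N(-1))$, since a curve has no $H^2$. The claim follows from (3.6).

Let $\pi$ be a projection of $D^1$ onto $\ker\delta$ at the given solution. It remains injective on $\ker\delta$ at nearby field values. Since $\delta\mathcal J=0$ identically, $\mathcal J=0$ is locally equivalent to $\pi\mathcal J=0$. By the claim, $\pi\mathcal J$ is a submersion, so $\mathcal M_K$ is smooth.

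Its dimension is $nK+h^0(\mathcal N(-1))-h^1(\mathcal N(-1))=nK+\deg\mathcal N=nK$, in agreement with the index count of [11]. The claim also shows that no component of $\Psi_1$ from this sector stays massless.

**The remaining fields.** The E-terms restrict $\Sigma_j$ to $(D^{2j}/{\rm im}\,\delta)^*$, and leave $\Psi_{j+1}$ massless in $(\ker\delta|_{D^{2j+1}})^*$. By exactness in degrees $\ge2$, these spaces have constant rank and $\delta$ identifies them. This completes the derivation of (3.5).

The two copies of $\mathcal B$ have identical charges, and the Fermi multiplets among them have $J=0$. The low energy theory therefore admits the mass term $E=\Sigma$, which removes both. If $U^1=0$ and all tensors have rank at most two, then $D^j=0$ for $j\ge3$ and $\mathcal B$ is absent.

Two simplifications are available. First, dualizing $\mathbb L$ gives $H^0(\mathcal L^*(-1))=X^*$ and $H^1(\mathcal L^*(-1))=0$. An extra flavor in $W^*$ can thus be represented by a single chiral multiplet $P\in X^*$. It enters the D-term argument in the same way as $\Sigma$. Second, for $SU(n)$ the complex of $\wedge^nW$ is exact and may be omitted.

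### 3.4 Arbitrary Groups and Representations

Suppose that $\mathfrak g$ or $V$ has irreducible summands $W_b$ which are not tensorial. Since $G\subset SL(W)$, each $W_b$ is a summand of some $W^{\otimes d_b}$ with $d_b\ge1$. Compressing $h^{\otimes d_b}$ to this summand defines a polynomial matrix $h_b$, with $(hg)_b=h_bg_b$ for $g\in G$.

We replace $GL(W)$ by $GL(W)\times\prod_bGL(W_b)$. The new nodes have windings $k_b=d_bk$, gauge groups $U(k_b\dim W_b)$, and their own fields $(\phi_b,Z_b)$. All the representations we need are now tensorial. The preceding arguments and appendix C apply unchanged, with $W$ and $X$ graded by the nodes and $y^k$ read as $(y^k,y^{k_b})$.

The resulting moduli space consists of tuples $(h,h_b')$ modulo $G(\mathbb C[y])$. The boundary condition says that $h\in\mathcal M_K$ and that

$$
h'_b-h_b\in H^0\big({\rm Hom}(\mathcal L_b,W_b)(-1)\big)={\rm Hom}(X_b,W_b).
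$$

This space is therefore a vector bundle over $\mathcal M_K$. We add Fermi multiplets in ${\rm Hom}(X_b,W_b)$, with the charges of the fibers and $E=J=0$. Together with the fibers they form another vector-like pair, which we include in $\mathcal B$. Thus (3.5) holds for every $G$ and $V$.

## 4 Matching 2d and 4d Indices and 2d Dualities

### 4.1 Elliptic Genus and the Residue

Let $x_1,\dots,x_K$ be the $U(K)$ fugacities, and put $\mathsf a=\sum a_i$ and $\mathsf x=\sum x_\beta$. The coefficient of $y^j$ in any field carries an extra factor $p^j$. By (3.2), the two terms of $\mathbb V$ have characters $\mathsf a+p\mathsf x$ and $\mathsf x$. Its supercharacter is

$$
\mathsf z=\mathsf a-(1-p)\mathsf x.
$$

Write $U[\mathsf z]$ for the supercharacter of $U(\mathbb V)$. Summing the geometric series in (3.3) gives

$$
\sum_j(-1)^j{\rm ch}\,C^j(U)=\frac{U[\mathsf z]-p^\ell U[\mathsf a]}{1-p}.
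$$

The fields $\phi,Z$ and the vector multiplet contribute $\mathsf x\mathsf a^*+(p^{-1}-1)\mathsf x\mathsf x^*=(\mathsf a-\mathsf z)\mathsf z^*/(1-p)$. A field $P$ coming from a flavor of fugacity $b$ contributes $b\mathsf x^*/p=b(\mathsf z^*-\mathsf a^*)/(1-p)$. The dualization in $\Sigma_j$ sends a fugacity $u$ to $q/u$, which leaves $\theta$ unchanged.

The full GLSM therefore has one-loop factor $1/\theta[\chi]$, where

$$
\chi=\frac{\hat{\mathcal X}[\mathsf z]-\mathcal X(a)}{1-p},\qquad\hat{\mathcal X}[\mathsf z]=(\mathsf a-\mathsf z)\mathsf z^*+\sum_bb\,\mathsf z^*+U^0[\mathsf z]-U^1[\mathsf z].\tag{4.1}
$$

The matter summands are weighted by $t_\alpha$, and $\mathcal X(a)$ is (2.1) evaluated at $z=a\in\hat G$. We used (3.1) to collect the terms independent of $x$.

The same sequence shows that $\hat{\mathcal X}$ restricts to $\mathcal X$ on $\mathbb T$. In other words, $\hat{\mathcal X}$ lifts the 4d field contents to a virtual representation of $U(n)$. With several nodes the formula is the same, since the added Fermi multiplets cancel the terms $\mathsf a_b\mathsf z_b^*$.

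Next we find the fixed points of $h(y)\mapsto wp^{-k}h(py)$. Invariance under rotations forces $h\cdot\Omega=y^k\cdot\Omega$, so $h$ lies in $\hat G(\mathbb C[y^{\pm1}])$ and defines a point of the affine Grassmannian of $\hat G$. The $\mathbb T$-fixed points there are the cocharacters $y^m$. Such a point satisfies (1.1) exactly when $m\in\Pi_K$.

At this point the $x_\beta$ are the numbers $a_ip^j$ with $0\le j<m_i$, so $\mathsf z=\sum a_ip^{m_i}$. Massive multiplets and the two copies of $\mathcal B$ cancel in $\chi$. By (3.5), the character in (1.3) is

$$
\chi_m=\frac{\mathcal X(ap^m)-\mathcal X(a)}{1-p}.\tag{4.2}
$$

None of its terms lies in $q^{\mathbb Z}$. For the tangent space this follows from (G1), because the fixed points are isolated and $\mathcal M_K$ is smooth. For the matter it follows from (G3).

We can now apply $\Gamma[(1-p)\chi_m]=1/\theta[\chi_m]$ to (2.8), and obtain our main formula:

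$$
\boxed{\ {\rm Res}_K\mathcal I=\sum_{\sigma\in\mathcal W\backslash{\rm Aut}}\big(\mathcal I_{\rm bulk}\ \mathcal E_K\big)(\sigma w),\qquad\mathcal I_{\rm bulk}=\Gamma[\mathcal X(a)],\qquad\mathcal E_K=\sum_{m\in\Pi_K}\frac1{\theta[\chi_m]}.\ }\tag{4.3}
$$

Here $\mathcal I_{\rm bulk}$ is the index of the free fields $\mathfrak{gl}(W)/\mathfrak g\oplus V$ in the Higgs vacuum, with its $\nu$ zero modes removed. For example, the minimal $G_2$ vortex has $K=7$, a moduli space of dimension $49$, and seven fixed points.

To recover the result of [1], take $G=SU(n)$. Add extra flavors $a_j$ with $n<j\le N_f$, an adjoint of fugacity $t$ and charge zero, and $N_f$ antiflavors of fugacities $pq/(ta_j)$. Using $\theta(u)=\theta(q/u)$, (4.2) becomes $(1-t)(\mathsf x\mathsf z^*+\sum_{j>n}a_j\mathsf x^*/p)$. With $\Delta(u)=\theta(tu)/\theta(u)$ this gives

$$
\mathcal E_K=\sum_{|m|=K}\ \prod_{i,j\le n}\prod_{s=0}^{m_i-1}\Delta\Big(\frac{a_i}{a_j}p^{s-m_j}\Big)\prod_{i\le n<j}\prod_{s=1}^{m_i}\Delta\Big(\frac{a_j}{a_i}p^{-s}\Big),\tag{4.4}
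$$

which is the vortex genus found there.

### 4.2 Anomaly Cancellation

We consider the models with a single node. Expand all characters in the logarithms of the fugacities. The 2d anomaly polynomial $\mathcal A_2$ is the quadratic part of $q^{-1/2}\chi$. Let $\mathcal A_4$ be the cubic part of $(pq)^{-1/2}\hat{\mathcal X}$.

Both depend on $x$ only through the power sums of $\mathsf z$,

$$
\varpi_j=\sum_i(\log a_i)^j+\sum_\beta\big[(\log px_\beta)^j-(\log x_\beta)^j\big].
$$

We have $\varpi_0=n$, and $\varpi_1=0$ by (2.2). Up to terms independent of $x$, we can therefore write $\mathcal A_4=\frac A6\varpi_3+\frac B2\varpi_2$. Here $A$ is an integer and $B$ is linear in the chemical potentials.

Now insert $1-p=-2p^{1/2}\sinh(\frac12\log p)$ into (4.1). Again up to terms independent of $x$, we find

$$
\mathcal A_2=-\frac{\mathcal A_4}{\log p}=-\sum_{\beta=1}^K\Big[\frac A2\big(\log x_\beta+\tfrac12\log p\big)^2+B\log x_\beta\Big].\tag{4.5}
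$$

All pure and mixed gauge anomalies of the GLSM thus vanish exactly when $A=B=0$.

On $\mathbb T$, $\mathcal A_4$ becomes the anomaly polynomial of the 4d theory, with $\varpi_j={\rm tr}_W(\log z)^j$. Since $\varpi_2\neq0$ there, $B=0$ is precisely the condition that the 4d R- and flavor symmetries be anomaly free. For $A$ there are three cases.

1. For $SU(n)$ with $n\ge3$, $A$ is the 4d cubic gauge anomaly.
2. If $W$ is real, as for $SO(n)$, $G_2$ or $W=\mathfrak g$, we may add a massive flavor of fugacity $\sqrt{pq}$. This changes neither the index nor $B$. It shifts $A$ by $+1$ or $-1$ according as we present it as $W$ or $W^*$, so we can always reach $A=0$.
3. For $USp(n)$, massive flavors come in pairs, so we can reach $A=0$ in this way exactly when $A$ is even.

The last condition also has a 4d meaning. For $\wedge^jW$, the coefficient $A$ and the Dynkin index are respectively $\binom{n-3}{j-1}-\binom{n-3}{j-2}$ and $\binom{n-3}{j-1}+\binom{n-3}{j-2}$. Both quantities obey the Leibniz rule on tensor products, and change at most by a sign under duality. Hence they agree modulo two for all of $\hat{\mathcal X}$.

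The adjoint of $USp(n)$ has even index $n+2$. So $A$ is even exactly when the matter has even total index, that is, when the 4d theory has no Witten anomaly [18].

### 4.3 Intriligator–Pouliot Duality on the World Sheet

Take $G=USp(2N)$, with extra flavors of fugacities $b_+$ presented as $W^*$ and $b_-$ presented as $W$. Put $\ell=2k$, so that $K=N\ell$ and $a_ia_{i'}=p^{-\ell}$. Equation (4.2) gives $\mathcal E_K=\mathcal S/\prod_{i<j}\theta(a_ia_j)_\ell$, where the denominator comes from gauge singlets and

$$
\mathcal S=\sum_{m_i+m_{i'}=\ell}\frac{\prod_{i<j}\theta(a_ia_j)_{m_i+m_j}}{\prod_{i,j}\theta(p^{-m_j}a_i/a_j)_{m_i}}\prod_{i=1}^{2N}\frac{\prod_{b_-}\theta(a_ib_-)_{m_i}}{\prod_{b_+}\theta(p^{-m_i}b_+/a_i)_{m_i}}.\tag{4.6}
$$

The symbol $\theta(u)_m$ is defined in appendix A.

The 4d theory with $2N+2\tilde N+4$ fundamentals has a $USp(2\tilde N)$ dual [19]. Rains proved [20, Theorem 3.1] that, if their fugacities obey $\prod u_i=(pq)^{\tilde N+1}$, then

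$$
\mathcal I_{USp(2N)}(u)=\prod_{i<j}\Gamma(u_iu_j)\ \mathcal I_{USp(2\tilde N)}(\sqrt{pq}/u).\tag{4.7}
$$

He also showed that the only singularities of these integrals are simple poles at $u_iu_j\in p^{-\mathbb N}q^{-\mathbb N}$ with $i<j$.

Split $u=(a_1,\dots,a_{2N};\,c_1,\dots,c_{2\tilde N};\,e_1,\dots,e_4)$, and put $j'=2\tilde N+1-j$ for the indices of $c$. Impose

$$
a_ia_{i'}=p^{-\ell},\qquad c_jc_{j'}=pq\,p^{\tilde\ell},\qquad e_1e_2e_3e_4=pq\,p^{K-\tilde K},\qquad\tilde K=\tilde N\tilde\ell.
$$

The second condition describes electric masses proportional to $y^{\tilde\ell}$. For the magnetic theory it is the vortex locus (2.2). Since $c\propto q^{1/2}$ and $e\propto q^{1/4}$, the conditions (G1)–(G3) hold generically, and by symmetry they hold on the magnetic side too.

On the electric side we take $b_+=(c_j)_{j\le\tilde N}$. On the magnetic side we take $b_+=(\sqrt{pq}/a_i)_{i\le N}$. All other extra flavors are of type $b_-$. Both world sheet theories then have $A=B=0$.

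Multiply (4.7) by $\prod_{i\le N}(1-p^\ell a_ia_{i'})$ and approach the locus above. The zeros of $\Gamma(c_jc_{j'})$ extract the magnetic residue, so (4.3) applies to both sides.

Write $\mathsf a=\mathsf a_++\mathsf a_-$ and $\mathsf c=\mathsf c_++\mathsf c_-$ for the first and second halves of these characters, and put $\tilde{\mathsf a}=\sqrt{pq}\,\mathsf c^*$. The electric residue, the magnetic residue and the meson prefactor are respectively

$$
\begin{aligned}
&\Gamma[\wedge^2\mathsf a+\mathsf c_+\mathsf a^*+\mathsf c_-\mathsf a+\mathsf e\mathsf a]\ \mathcal S,\\
&\Gamma[\wedge^2\tilde{\mathsf a}+\mathsf a_+^*\mathsf c-\mathsf a_-\mathsf c-\mathsf e\mathsf c]\ \tilde{\mathcal S},\\
&\Gamma[\wedge^2\mathsf a-\wedge^2\tilde{\mathsf a}+\mathsf a\mathsf c+\mathsf a\mathsf e+\mathsf c\mathsf e+\wedge^2\mathsf e].
\end{aligned}
$$

Using $\mathsf a_\pm^*=p^\ell\mathsf a_\mp$, we obtain $\mathcal S/\tilde{\mathcal S}=\Gamma[\wedge^2\mathsf e+(1-p^\ell)(\mathsf a_+\mathsf c_+-\mathsf a_-\mathsf c_-)]$. The remaining gamma functions combine into theta functions:

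$$
\mathcal S=\prod_{s=2}^4\theta\big(p^{\tilde K-K}e_1e_s\big)_{K-\tilde K}\ \prod_{i=1}^N\prod_{j=1}^{\tilde N}\frac{\theta(a_{i'}c_{j'})_\ell}{\theta(a_ic_j)_\ell}\ \ \tilde{\mathcal S}.\tag{4.8}
$$

Thus two anomaly free $\mathcal N=(0,2)$ theories, with gauge groups $U(N\ell)$ and $U(\tilde N\tilde\ell)$, have the same elliptic genus up to gauge singlets, for all $N,\tilde N,\ell,\tilde\ell$. For $\tilde N=0$ the 4d theory confines and $\tilde{\mathcal S}=1$. The vortex genus is then that of $(2N-1)K$ chiral and $3K$ Fermi multiplets with no gauge field.

As series identities, the case $\tilde N=0$ is Rosengren's $C_N$ summation [21], and transformations of the form (4.8) are known from [20, 22]. What the present construction adds is the pair of world sheet gauge theories whose genera they equate.

## A Identities for Elliptic Gamma and Theta Functions

We use

$$
\Gamma(u)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju},\qquad\theta(u)=\theta(u;q)=\prod_{j\ge0}(1-q^ju)(1-q^{j+1}/u).
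$$

These functions satisfy

$$
\Gamma(pu)=\theta(u)\Gamma(u),\quad\Gamma(u)\Gamma(pq/u)=1,\quad\theta(q/u)=\theta(u),\quad\frac1{\Gamma(u)\Gamma(1/u)}=\theta(u;q)\theta(1/u;p).
$$

For any integer $m$ we put $\theta(u)_m=\Gamma(p^mu)/\Gamma(u)$. For $m\ge0$ this is $\prod_{s=0}^{m-1}\theta(p^su)$.

Inside $\Gamma[\chi]$, a singular factor $\Gamma(p^{-j})$ with $j\ge0$ stands for $\lim_{s\to1}(1-s)\Gamma(sp^{-j})$. In particular $\Gamma(1)$ stands for $1/\big((p;p)_\infty(q;q)_\infty\big)$, which supplies the Cartan factors in (2.1). The shift identity survives this convention for $u\ne1$. Hence $\Gamma[(1-p)\chi]=1/\theta[\chi]$ when $\chi$ has no term equal to $1$.

## B Analytic Continuation and Partial Fractions

Let $\omega_j=1-u_jz^{\mu_j}$ for $j\in S$, with the $\mu_j$ drawn from a fixed finite set of weights and $|u_j|<L$. Consider $I_S=\oint dz\,g/\prod_{j\in S}\omega_j$, where $g$ is holomorphic on a large polyannulus.

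We claim that $I_S$ continues from $|u_j|<1$ as a holomorphic function divided by factors $1-u^c$. Here the $c$ are nonzero vectors of non-negative integers with $\sum c_j\mu_j=0$.

If such a $c$ exists, then $1-u^c=1-\prod(1-\omega_j)^{c_j}$ lies in the ideal generated by the $\omega_j$. So $(1-u^c)I_S$ is a sum of integrals with fewer denominators, and we use induction.

Otherwise the $\mu_j$ lie in an open half-space. We can then move the contour, without crossing poles, to a torus on which $L|z^{\mu_j}|<1$ for all $j\in S$. There the integral is holomorphic, which proves the claim.

Only finitely many such tori are needed, and they depend only on $L$ and the set of weights. Choose a logarithmically convex polyannulus containing them, the compact torus, and the finitely many points $z_*$ of section 2.2 at which every flavor is singular. On it the integrand of (2.1) is a holomorphic function divided by finitely many $\omega_j$, because the root factors have no poles. The same contour deformation shows that $I_S$ is given by the integral over $|z|=|z_*|$ whenever all $|u_jz_*^{\mu_j}|<1$.

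Finally, suppose that a set of denominators has no common zero on $\mathbb T$ at the given fugacities. Since $\mathbb C^*$ is divisible, there is then an integer relation $\sum c_j\mu_j=0$ with $u^c\neq1$. Writing $c=c^+-c^-$ with $c^\pm\ge0$, we have

$$
z^{\sum c_j^+\mu_j}\big(u^{c^+}-u^{c^-}\big)=\prod_j(1-\omega_j)^{c_j^+}-\prod_j(1-\omega_j)^{c_j^-}.
$$

This expresses $1$ as a combination of the $\omega_j$. The coefficients are Laurent polynomials in $z$, regular at the given fugacities. Inserting it removes a denominator from each term, and repeating the step gives (2.5).

## C Existence of the Tensor Data

Since $G$ is reductive, $SL(W)/G$ is affine. It is therefore the closed orbit of a vector $\Omega_1$ in some representation $U$. Suppose that $\mathfrak g=R_+-R_-$ as representations of $G$. Extend all these $SL(W)$ representations to polynomial representations of $GL(W)$, twisting by determinants where needed, and set

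$$
U^0_{\rm v}=U\oplus\mathfrak{gl}(W)\oplus R_-\oplus\det,\qquad U^1_{\rm v}=U\oplus R_+\oplus\det,\qquad\Omega=(\Omega_1,0,0,1).
$$

The stabilizer of $\Omega$ is $G$, and (T2) holds with $f$ the last coordinate. The normal space $U^0_{\rm v}/\mathfrak{gl}(W)\Omega$ has the same $G$-character as $U^1_{\rm v}$, so the two are isomorphic.

Let $\mathfrak I$ be the ideal of the orbit in $\mathbb C[U^0_{\rm v}][1/f]$. Such an isomorphism is a $GL(W)$-invariant element of $(\mathfrak I/\mathfrak I^2)\otimes U^1_{\rm v}$. By complete reducibility it lifts to an invariant of $\mathfrak I\otimes U^1_{\rm v}$. Multiplying by a power of $f$, and twisting $U^1_{\rm v}$ accordingly, gives a polynomial map $F_{\rm v}$ satisfying (T1).

Similarly, if $V_\alpha=U^0_\alpha-U^1_\alpha$, there is a $G$-equivariant surjection $U^0_\alpha\to U^1_\alpha$ with kernel $V_\alpha$. It defines an equivariant function on the orbit, which extends to $F_\alpha$ in the same way.

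The element $e^{2\pi ik}$ is central. We may therefore discard at the outset all summands on which it acts differently than on $\Omega$ or on $V_\alpha$, respectively. This makes the twists integral, and further powers of the determinant make them non-negative.
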